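\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Co}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{On gaps at the edge of spectra of Cayley graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Two central properties of a finitely generated group can be read off from the edge of a spectrum. By Kesten's criterion \cite{Kes}, the group is amenable exactly when $1$ lies in the spectrum of the Markov operator of its Cayley graph. It has Kazhdan's property $(T)$ exactly when $1$ is isolated in the spectrum of the same operator in the universal representation. Much less is known about the shape of these spectra near the edge.

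For Schreier graphs the shape can be complicated. Bartholdi and Grigorchuk \cite{BG} found self-similar groups whose Schreier spectra are built from totally disconnected Julia sets. Such spectra have gaps of a fixed relative size at all scales near $1$. Dudko and Grigorchuk \cite{DG} proved that for an ergodic hyperfinite action the Koopman representation, the groupoid representation and almost all quasi-regular representations have the same spectra. For the first Grigorchuk group with its standard generators they showed that this common spectrum, a union of two intervals, is also the spectrum of the Cayley graph.

This raises the question of how much of the spectral behaviour of actions can occur on Cayley graphs. Grigorchuk, Nagnibeda and P\'erez \cite{GNP} extended the coincidence to spinal groups on the binary tree. On trees of higher degree they obtained Julia sets for the Schreier graphs and left the spectrum of the Cayley graph undetermined. They also recorded the open problem of whether a Cayley graph can have Cantor spectrum. The first Cayley graph with infinitely many gaps is due to Grigorchuk and Simanek \cite{GS}; its spectrum consists of an interval and a sequence of points.

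In this paper we show that near the edge the spectra of \emph{all} amenable Cayley graphs obey one inequality, which Schreier graphs violate. We also show that without amenability the gaps at the edge can be as large as one wishes.

Let $m$ be a symmetric probability measure on a group $G$ whose support $S$ is finite and generates $G$. Set
$$m_*=\min_{s\in S}m(s),\qquad \Delta=e-m\in\mathbb C[G].$$
For a unitary representation $U$ the spectrum $\sigma(U(\Delta))$ lies in $[0,2]$, and the point $1$ for the Markov operator $U(m)$ corresponds to $0$. The regular representation is denoted by $\lambda_G$. A \emph{gap} of a compact set $\Sigma\subset\mathbb R$ is a bounded component of $\mathbb R\setminus\Sigma$. Our main result is the following.

\begin{Th}\label{ThMain} There is an absolute constant $C$ with the following properties.\\
$1)$ For every amenable group $G$, finite or infinite, and every $m$ as above, the gaps $(\alpha,\beta)$ of $\Sigma=\sigma(\lambda_G(\Delta))$ satisfy
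\begin{equation}\label{EqMain}
\sum_{0<\alpha<\beta\leqslant m_*}\Big(\log\frac\beta\alpha\Big)^5\leqslant C.
\end{equation}
$2)$ If, moreover, $G$ is infinite, then
\begin{equation}\label{EqDense}
\dist(t,\Sigma)=o(t)\quad\text{as}\quad t\to0+.
\end{equation}
$3)$ For an arbitrary $G$, inequality \eqref{EqMain} holds for the spectrum $\Sigma$ of $\Delta$ in the universal representation. For this spectrum \eqref{EqDense} holds if and only if $G$ does not have property $(T)$.
\end{Th}

Thus, under magnification at the edge, the spectrum of every infinite amenable Cayley graph converges to a half-line. In Section \ref{SecAp} we deduce that a Cayley spectrum which is self-similar at $0$ must contain an interval. In particular, for spinal groups on trees of degree at least $3$, the Koopman spectra are not the spectra of any Cayley graph, with any weights. We also obtain a criterion for property $(T)$ and an inequality for the eigenvalues of finite vertex-transitive graphs.

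For a non-amenable group the edge of the spectrum of the Markov operator is the spectral radius $r<1$. One might expect \eqref{EqDense} to survive with $1$ replaced by $r$. It fails in the strongest possible way.

\begin{Th}\label{ThEx} Let $\omega:(0,1]\to(0,1]$ be any function. There exist an infinite group, a finite symmetric generating set and numbers $0<\alpha_n<\beta_n$, with $\beta_n\to0$ and $\alpha_n\leqslant\omega(\beta_n)$, such that the Markov operator of the simple random walk on the Cayley graph has no spectrum in
$$\bigcup_n\,(r-\beta_n,\,r-\alpha_n),$$
where $r$ is its spectral radius. In particular, infinitely many gaps accumulate at $r$, and $\{r\}$ is a connected component of the spectrum.
\end{Th}

As far as we know, this is the first Cayley graph whose spectral radius is not the endpoint of an interval contained in the spectrum. The general problem of Cantor spectrum is not settled here. Theorem \ref{ThMain} does not exclude Cantor sets whose gaps become relatively small at the edge, and we do not claim that the spectrum in Theorem \ref{ThEx} is totally disconnected.

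The proof of Theorem \ref{ThMain} constructs approximate eigenvectors as localized plane waves on a Gaussian space. Gaussian actions were applied to property $(T)$ by Connes and Weiss \cite{CW}, and Lee and Peres \cite{LP} used vectors of small energy as almost harmonic maps. The closest earlier work is that of Ozawa \cite{Oz} and Erschler and Ozawa \cite{EO}. They average the tensor square of a harmonic cocycle to obtain limit theorems for random walks, and our function $V$ below is the Gaussian counterpart of that tensor. Universal inequalities of Payne--P\'olya--Weinberger type, which bound an eigenvalue in terms of the preceding ones, are known for finite symmetric graphs \cite{Kob} and for Dirichlet problems on amenable groups \cite{HY}.

The construction in Theorem \ref{ThEx} combines two known phenomena by means of small cancellation. A subgroup can govern the edge of the spectrum, as in Cartwright's examples on free products \cite{Car}. And infinitely supported walks on locally finite groups can have lacunary spectra (see \cite{BGPW}).

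\section{Preliminaries.}
\subsection{Weak containment and the edge of the spectrum.}
We write $U\prec U'$ for weak containment (see \cite{BHV}, Appendix F). It implies $\sigma(U(a))\subset\sigma(U'(a))$ for $a\in\mathbb C[G]$. It is preserved by direct sums, tensor products and complex conjugation.

\begin{Def} A unitary representation $U$ is \emph{tensor closed} if it weakly contains the trivial representation, $\overline U$ and $U\otimes U$.\end{Def}

The universal representation is tensor closed. So is $\lambda_G$ for amenable $G$, since by Hulanicki's theorem it weakly contains every unitary representation. The next fact is standard.

\begin{Lm}\label{LmTop} If $G$ is infinite, then $r=\|\lambda_G(m)\|$ is a non-isolated point of $\sigma(\lambda_G(m))$.\end{Lm}
\begin{proof} As $m\geqslant0$, the number $r$ is the maximum of the spectrum. If it is isolated, it is an eigenvalue. For a real eigenfunction $f$ the variational principle shows that $|f|$, and hence $|f|\pm f$, lie in the same eigenspace. A nonzero nonnegative eigenfunction is strictly positive, because $S$ generates $G$. So every real eigenfunction has constant sign, and the eigenspace is spanned by one positive function. This function is invariant under right translations, which is impossible in $l^2(G)$.\end{proof}

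\subsection{Gaussian actions.}
Let $\pi$ be an orthogonal representation of $G$ on a separable real Hilbert space. The Gaussian construction (\cite{BHV}, Section A.7) gives a measure-preserving action of $G$ on a probability space $(X,\mathbb P)$. It comes with an equivariant linear isometry $\xi\mapsto\hat\xi$ onto a space of centered Gaussian random variables. The Koopman representation $\kappa$ of this action is the direct sum of all symmetric powers of the complexification of $\pi$.

Let $\mathcal P_2\subset L^2(X,\mathbb P)$ be the closure of the real polynomials of degree at most $2$ in the variables $\hat\xi$. It is $\kappa$-invariant. By hypercontractivity (\cite{Jan}, Chapter 5),
\begin{equation}\label{EqHyp}\|f\|_4\leqslant3\|f\|_2\quad\text{for }f\in\mathcal P_2.\end{equation}

\begin{Lm}\label{LmGauss} Let $U$ be tensor closed and $\epsilon\in\sigma(U(\Delta))$. Then there exist a Gaussian action with $\kappa\prec U$ and a variable $u=\hat v$ such that $\|u\|_2=1$ and $\kappa(\Delta)u=\epsilon u$.\end{Lm}
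\begin{proof} Evaluation at $\epsilon$ is a state on the unital $C^*$-algebra generated by $U(\Delta)$. Extend it to a state on the $C^*$-algebra generated by $U(G)$. The GNS construction gives a representation $\pi\prec U$ and a unit vector $v$ with $\pi(\Delta)v=\epsilon v$. Regard $\pi$ as an orthogonal representation. Its complexification is $\pi\oplus\overline\pi$, so $\kappa$ is contained in $\bigoplus_{n\geqslant0}(\pi\oplus\overline\pi)^{\otimes n}\prec U$.\end{proof}

\subsection{The Dirichlet form of an action.}
For a measure-preserving action on $(X,\mathbb P)$ we write $\Delta$ for $\kappa(\Delta)$ and $\E$ for the integral. Set
$$f^s=\kappa(s)f,\qquad\nabla_sf=f^s-f,\qquad\Gamma(f)=\tfrac12\sum_sm(s)|\nabla_sf|^2.$$
Then $\Delta f=-\sum_sm(s)\nabla_sf$ and $\nabla_s(fh)=f^s\nabla_sh+h\nabla_sf$. Since $m$ is symmetric,
$$\cE(f,h):=(\Delta f,h)=\tfrac12\sum_sm(s)\E\big[\nabla_sf\,\overline{\nabla_sh}\big],\qquad\cE(f):=\cE(f,f)=\E\Gamma(f).$$
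Translating the term with index $s$ by $s^{-1}$, we also get
\begin{equation}\label{EqSym}\tfrac12\sum_sm(s)\E\big[|h^s|^2|\nabla_sf|^2\big]=\E\big[|h|^2\Gamma(f)\big].\end{equation}

\section{Proof of Theorem \ref{ThMain}.}
In this section $U$ is tensor closed and $\Sigma=\sigma(U(\Delta))$. The notation $a\lesssim b$ means that $a\leqslant Kb$ for an absolute constant $K$. We measure the relative distance from $t>0$ to the spectrum by
$$\delta(t)=\min_{x\in\Sigma}\frac{|x-t|}{\sqrt{t(x+t)}}.$$
The theorem rests on the following estimate. We first derive the theorem from it and then prove it.

\begin{Prop}\label{PropKey} For every positive $\epsilon\in\Sigma$ there is a positive measure $\nu$ on $[0,2]$, of mass at most $3$, such that for all $t>0$
$$\delta(t)^2\lesssim\sqrt{A(t)}+\frac\epsilon t+\frac t{m_*},\qquad\text{where}\quad A(t)=\int\frac{xt}{(x+t)^2}\dd\nu(x).$$
\end{Prop}

\subsection{Derivation of Theorem \ref{ThMain}.}\label{SubsecDer}
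For $x>0$ one has $\int_0^\infty x(x+t)^{-2}\dd t=1$. Hence $\int_0^\infty A(t)\dd t/t\leqslant3$. Squaring the estimate of Proposition \ref{PropKey} and integrating, we obtain
\begin{equation}\label{EqInt}\int_\epsilon^{m_*}\delta(t)^4\,\frac{\mathrm dt}t\lesssim1\qquad\text{for every }\epsilon\in\Sigma\cap(0,m_*).\end{equation}

Take finitely many gaps $(\alpha,\beta)$ with $0<\alpha<\beta\leqslant m_*$, and let $\epsilon\in\Sigma$ be the least of their left endpoints. Consider one of them and put $\ell=\log(\beta/\alpha)$. If $\alpha e^{\ell/3}\leqslant t\leqslant\alpha e^{2\ell/3}$, then every $x\in\Sigma$ satisfies $x/t\leqslant e^{-\ell/3}$ or $x/t\geqslant e^{\ell/3}$. Therefore $\delta(t)\geqslant(1-e^{-\ell/3})/\sqrt2$. So the gap contributes at least
$$\tfrac1{12}\,\ell\,(1-e^{-\ell/3})^4$$
to the integral \eqref{EqInt}. It follows that $\ell$ is bounded by an absolute constant. The contribution is then at least an absolute multiple of $\ell^5$. This proves \eqref{EqMain} for every tensor closed $U$.

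Suppose that $0$ is not isolated in $\Sigma$. Then every sufficiently small $t>0$ outside $\Sigma$ lies in a gap counted in \eqref{EqMain}. Each such gap is at positive distance from $0$, and the series converges. Hence the ratio $\beta/\alpha$ for the gap containing $t$ tends to $1$ as $t\to0$, which gives \eqref{EqDense}. If $0$ is isolated, then \eqref{EqDense} clearly fails.

For an infinite amenable group and $U=\lambda_G$, the point $0$ is not isolated, by Kesten's criterion and Lemma \ref{LmTop}. For the universal representation it is isolated if and only if $G$ has property $(T)$ (see \cite{BHV}). All parts of Theorem \ref{ThMain} follow.\qed

\subsection{The energy density.}
We turn to Proposition \ref{PropKey}. Take the action and the variable $u$ from Lemma \ref{LmGauss}, and set
$$w=u/\sqrt\epsilon,\qquad V=\Gamma(w),\qquad R=\tfrac16\sum_sm(s)|\nabla_sw|^3.$$
Then $\Delta w=\sqrt\epsilon\,u$ and $\E V=\cE(w)=1$. In particular,
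\begin{equation}\label{EqStar}\|\nabla_sw\|_2^2\leqslant2/m_*\quad\text{for }s\in S.\end{equation}
This is the only place where $m_*$ enters the proof. A centered Gaussian variable $b$ satisfies $\|b^2\|_2=\sqrt3\|b\|_2^2$ and $\|b^3\|_2=\sqrt{15}\|b\|_2^3$. By the triangle inequality and \eqref{EqStar},
\begin{equation}\label{EqMom}\|V\|_2^2\leqslant3,\qquad\|R\|_2^2\leqslant4/m_*.\end{equation}
Let $\nu$ be the spectral measure of $\Delta$ for the vector $V$. Its mass is $\|V\|_2^2\leqslant3$.

The plane wave $e^{i\theta w}$ behaves like an eigenfunction with the variable eigenvalue $\theta^2V$. We will localize it to a set where the slowly varying part of $V$ is almost constant. Fix $t>0$, write $A=A(t)$, and define this part by
$$W=t(t+\Delta)^{-1}V,\qquad\text{so that}\qquad V=W+t^{-1}\Delta W.$$

\begin{Lm}\label{LmW} One has $\mathbb P(\frac12\leqslant W\leqslant10)\geqslant\frac1{20}$ and
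$$\E\big[\Gamma(W)(1+V)\big]\lesssim tA,\qquad\E\big[\Gamma(W)^2\big]\lesssim t^2A.$$\end{Lm}
\begin{proof} The operator $t(t+\Delta)^{-1}=t\sum_{k\geqslant0}(1+t)^{-k-1}\kappa(m)^k$ is an average of translations. Hence $W\geqslant0$, $\E W=1$, $\E W^2\leqslant3$ and $W\in\mathcal P_2$. The Paley--Zygmund inequality gives $\mathbb P(W\geqslant\frac12)\geqslant\frac1{12}$. Chebyshev's inequality gives $\mathbb P(W>10)\leqslant\frac3{100}$. The first claim follows.

By the spectral theorem $\E\Gamma(W)=\cE(W)=tA$. By \eqref{EqHyp},
$$\|\Gamma(W)\|_2\leqslant\tfrac12\sum_sm(s)\|\nabla_sW\|_4^2\leqslant9tA.$$
The other two claims follow from \eqref{EqMom} and the bound $A\leqslant\frac34$.\end{proof}

\subsection{Localized plane waves.}
For $g\in L^2(X,\mathbb P)$ introduce the norm
$$\|g\|_-=\|(\Delta+t)^{-1/2}g\|_2=\sup\big\{|(g,h)|:\ \cE(h)+t\|h\|_2^2\leqslant1\big\}.$$
Clearly $\|g\|_-^2\leqslant t^{-1}\|g\|_2^2$. Since $\kappa\prec U$, the spectrum of $\kappa(\Delta)$ lies in $\Sigma$. The spectral theorem therefore gives
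\begin{equation}\label{EqLow}t\,\delta(t)^2\|f\|_2^2\leqslant\|(\Delta-t)f\|_-^2\quad\text{for all }f\in L^2(X,\mathbb P).\end{equation}

Let $0<\eta\leqslant\frac14$. For $c\in I=[\frac14,11]$ define
$$\theta=\sqrt{t/c},\qquad\phi=e^{i\theta w},\qquad F=F_c=\max\Big\{1-\frac{|W-c|}\eta,\,0\Big\}.$$
Note that $\theta^2\leqslant4t$ and $|\nabla_s\phi|\leqslant\theta|\nabla_sw|$.

\begin{Lm}\label{LmWave} For every $c\in I$,
\begin{align*}\|(\Delta-t)(F\phi)\|_-^2\lesssim\ &\E\Big[\Gamma(F)\big(1+V+t^{-1}\Gamma(W)\big)\Big]\\&+\E\Big[F^2\big(\Gamma(W)(1+V)+\epsilon u^2+t^2R^2+t\eta^2\big)\Big].\end{align*}
\end{Lm}
\begin{proof} By Taylor's formula,
$$\Delta\phi=\phi\sum_sm(s)\big(1-e^{i\theta\nabla_sw}\big)=\phi\,\big(i\theta\sqrt\epsilon\,u+\theta^2V+R'\big),\qquad|R'|\leqslant\theta^3R.$$
Substitute $V=W+t^{-1}\Delta W$ and $t=\theta^2c$. This gives $(\Delta-t)(F\phi)=g_1+g_2+g_3$, where
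\begin{gather*}g_1=\Delta(F\phi)-F\Delta\phi,\qquad g_2=c^{-1}F\phi\,\Delta W,\\ g_3=F\phi\,\big(i\theta\sqrt\epsilon\,u+R'+\theta^2(W-c)\big).\end{gather*}
We estimate the three terms separately.

For $h\in L^2$ the product rule gives
$$(g_1,h)=\cE(F\phi,h)-\cE(\phi,Fh)=\tfrac12\sum_sm(s)\E\Big[\nabla_sF\,\big(\phi\,\overline{\nabla_sh}-\overline h\,\nabla_s\phi\big)\Big].$$
By the Cauchy--Schwarz inequality,
$$|(g_1,h)|\leqslant\cE(F)^{1/2}\cE(h)^{1/2}+\theta\,\E[\Gamma(F)V]^{1/2}\|h\|_2.$$
Hence $\|g_1\|_-^2\lesssim\E[\Gamma(F)(1+V)]$.

Next, $c\,(g_2,h)=\cE(W,F\overline\phi h)$, and
$$|\nabla_s(F\overline\phi h)|\leqslant F^s|\nabla_sh|+|h|\big(|\nabla_sF|+\theta F|\nabla_sw|\big).$$
Using the Cauchy--Schwarz inequality, and \eqref{EqSym} for the first summand, we get
\begin{align*}c\,|(g_2,h)|\leqslant\ &\E[F^2\Gamma(W)]^{1/2}\cE(h)^{1/2}\\&+\Big(\E[\Gamma(W)\Gamma(F)]^{1/2}+\theta\,\E[F^2\Gamma(W)V]^{1/2}\Big)\|h\|_2.\end{align*}
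Hence $\|g_2\|_-^2\lesssim\E[F^2\Gamma(W)(1+V)]+t^{-1}\E[\Gamma(W)\Gamma(F)]$.

Finally, $|W-c|\leqslant\eta$ wherever $F\neq0$. Therefore
$$\|g_3\|_-^2\leqslant t^{-1}\|g_3\|_2^2\lesssim\E\big[F^2(\epsilon u^2+t^2R^2+t\eta^2)\big].\qedhere$$
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{PropKey}}] We average over $c$. Let $\chi(y)=\max\{1-|y|/\eta,0\}$, so that $F_c=\chi(W-c)$. In $L^2(\mathbb R)$ one has $\|\chi\|^2=2\eta/3$ and $\|\chi'\|^2=2/\eta$. Two translates of $\chi$, by $a$ and by $a'$, differ in norm by at most $|a-a'|\,\|\chi'\|$. Thus, pointwise on $X$,
$$\int_IF_c^2\dd c\leqslant\frac{2\eta}3,\qquad\int_I\Gamma(F_c)\dd c\leqslant\frac2\eta\,\Gamma(W).$$
The first inequality is an equality where $\frac12\leqslant W\leqslant10$. By Lemma \ref{LmW} it follows that $\int_I\|F_c\|_2^2\dd c\geqslant\eta/30$.

Apply \eqref{EqLow} to $f=F_c\phi$, use Lemma \ref{LmWave}, and integrate over $c\in I$. By Lemma \ref{LmW} and \eqref{EqMom},
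$$\eta\,t\,\delta(t)^2\lesssim\frac{tA}\eta+\eta\Big(tA+\epsilon+\frac{t^2}{m_*}+t\eta^2\Big).$$
Dividing by $\eta t$ we obtain
$$\delta(t)^2\lesssim\frac A{\eta^2}+\eta^2+\frac\epsilon t+\frac t{m_*}.$$
If $A>0$, take $\eta=A^{1/4}/4$. If $A=0$, let $\eta\to0$. This finishes the proof of Proposition \ref{PropKey}, and with it of Theorem \ref{ThMain}.\end{proof}

\section{Applications to self-similar groups, property $(T)$ and finite graphs.}\label{SecAp}
Call an infinite compact set $\Sigma\subset[0,2]$ \emph{self-similar at $0$} if $0\in\Sigma$ and there are $t_0>0$ and a $C^2$ function $f$ on $[0,t_0]$ such that
$$f(0)=0,\qquad f'(0)>1,\qquad f(\Sigma\cap[0,t_0])\subset\Sigma.$$
Spectra computed by spectral decimation typically have this property.

\begin{Co}\label{CoSelf} Let $G$ be any finitely generated group. If $\sigma(\lambda_G(\Delta))$ is self-similar at $0$, then it contains an interval $[0,t_1]$ with $t_1>0$.\end{Co}
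\begin{proof} The spectrum $\Sigma$ is infinite and contains $0$, so $G$ is infinite and amenable. Choose $0<t_1\leqslant t_0$ such that $f'>1$ on $[0,t_1]$. Then $g=f^{-1}$ is a $C^2$ contraction of $[0,t_1]$ fixing $0$.

Suppose that an interval $(\alpha,\beta)$ with $0<\alpha<\beta\leqslant t_1$ misses $\Sigma$. Then all the intervals $(g^n(\alpha),g^n(\beta))$ miss $\Sigma$ as well. Since $\log g'$ is Lipschitz and $g$ contracts, the ratio of any two values of $(g^n)'$ is bounded independently of $n$. Therefore $(g^n(\beta)-g^n(\alpha))/g^n(\alpha)$ is bounded away from zero, while $g^n(\beta)\to0$. This contradicts \eqref{EqDense}.\end{proof}

Let $G$ be a spinal group on the $d$-regular rooted tree $T$ in the sense of \cite{GNP}, with $d\geqslant3$. An example is the Fabrykowski--Gupta group. Such a group is amenable. Its spinal generating set has $N=d^k+d-2$ elements for some $k\geqslant1$; let $m$ be uniform on this set. It is proved in \cite{GNP} that for every $x\in\partial T$ the quasi-regular representation $\rho_x$ in $l^2(Gx)$ satisfies
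\begin{equation}\label{EqSpinal}\sigma(\rho_x(m))=\Big\{1-\frac dN\Big\}\cup\psi^{-1}\Big(\overline{\bigcup_{n\geqslant0}P^{-n}(0)}\Big),\end{equation}
where $P(y)=y^2-d(d-1)$ and $\psi(y)=d^{1-k}\big(N^2y^2-N(N-2)y-N-d+2\big)$. This set is the union of a Cantor set and a countable set. By Theorem 1 of \cite{DG}, it is also the spectrum of $m$ in the Koopman and groupoid representations of the action on $\partial T$ with the uniform measure.

\begin{Co}\label{CoSpinal} For $d\geqslant3$ the set \eqref{EqSpinal} is not the spectrum of $\lambda_{G'}(m')$ for any group $G'$ and any finitely supported symmetric probability measure $m'$. In particular, the spectrum of the Cayley graph of $G$ is strictly larger than the common spectrum of its Koopman, groupoid and quasi-regular representations.\end{Co}
\begin{proof} One has $\psi(1)=d$, $\psi'(1)>0$, $P(d)=d$ and $P'(d)=2d$. Near $1$, the local map $\psi^{-1}\circ P\circ\psi$ sends the set \eqref{EqSpinal} into itself. It fixes $1$ with derivative $2d$. Hence the image of \eqref{EqSpinal} under $y\mapsto1-y$ is self-similar at $0$, and it contains no interval. Apply Corollary \ref{CoSelf} to the subgroup generated by the support of $m'$. The last claim follows because $\rho_x\prec\lambda_G$.\end{proof}

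Part $3)$ of Theorem \ref{ThMain} immediately gives the following criterion.

\begin{Co} A finitely generated group has property $(T)$ if and only if there exist $\tau>1$ and positive numbers $\alpha_n\to0$ such that the spectrum of $\Delta$ in the universal representation misses all the intervals $(\alpha_n,\tau\alpha_n)$.\end{Co}

The constant in \eqref{EqMain} does not depend on the group, so the inequality is also informative for finite graphs.

\begin{Co} Let $0<\epsilon_1<\epsilon_2<\dots$ be the distinct nonzero eigenvalues of the normalized Laplacian of a finite connected vertex-transitive graph of degree $d\geqslant2$. Then
$$\sum_{j:\ \epsilon_{j+1}\leqslant1/d}\Big(\log\frac{\epsilon_{j+1}}{\epsilon_j}\Big)^5\leqslant C.$$\end{Co}
\begin{proof} Let $G$ be the automorphism group and $K$ the stabilizer of a vertex $o$. Let $m$ be uniform on the set of elements moving $o$ to a neighbour. Then $m$ is symmetric and $K$-bi-invariant. The spectrum of $\lambda_G(\Delta)$ is that of the graph, possibly with the point $1$ added.

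If $\epsilon<1$, the variable $u=(1-\epsilon)^{-1}\kappa(m)u$ is $K$-invariant. So $\|\nabla_sw\|_2$ is constant on each double coset $KsK\subset S$. Since $m(KsK)\geqslant1/d$, inequality \eqref{EqStar} holds with $1/d$ in place of $m_*$. The same is then true of Proposition \ref{PropKey} and of the argument in Section \ref{SubsecDer}.\end{proof}

\section{A non-amenable example and proof of Theorem \ref{ThEx}.}
We construct a group containing a locally finite subgroup $H=\bigcup H_n$ whose generators are given by longer and longer words. Each finite subgroup $H_n$ will split off a narrow band at the top of the spectrum. We identify elements of $\mathbb C[G]$ with their images under $\lambda_G$. For a finite subgroup $K$ we write $p_K$ for the projection $|K|^{-1}\sum_{g\in K}g$.

\subsection{The group.}
Let $Q_0$ be a cyclic group of order $10N$, where $N\geqslant2$. For $n\geqslant1$ let $Q_n$ be the group $SL_2$ over a finite prime field, and let $q_{n,0},q_{n,1}$ be its two standard unipotent generators. By Selberg's theorem these groups form a family of expanders (see \cite{Lub}). That is, there is an absolute constant $\gamma>0$ such that
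\begin{equation}\label{EqSel}\|q_{n,0}\xi-\xi\|^2+\|q_{n,1}\xi-\xi\|^2\geqslant\gamma\|\xi-p_{Q_n}\xi\|^2\end{equation}
for every vector $\xi$ in every unitary representation of $Q_n$. Set
$$H=\bigoplus_{n\geqslant0}Q_n,\qquad H_n=Q_0\times\dots\times Q_n,\qquad p_n=p_{H_n}.$$

Let $k_0=0$, and let $k_n$ be integers with $k_{n+1}\geqslant k_n+100$. For $n\geqslant1$ and $j=0,1$ put
$$u_{n,j}=xy^{k_n+50j+1}\,xy^{k_n+50j+2}\cdots xy^{k_n+50j+50}.$$
Define $G$ as the quotient of the free product $\Phi=H*\langle x\rangle*\langle y\rangle$ by the relators $q_{n,j}^{-1}u_{n,j}$. We call $n$ the \emph{level} of such a relator. The group $G$ is generated by the finite set $Y=Q_0\cup\{x^{\pm1},y^{\pm1}\}$. The numbers $k_n$ and the orders $|Q_n|$ will be chosen at the end.

Each relator has $101$ syllables, exactly one of which lies in $H$. Any three cyclically consecutive syllables include a power of $y$. That power determines the relator, its orientation and the position in it. Hence pieces have at most $4$ syllables, and the symmetrized set of relators satisfies $C'(1/20)$ over the free product. Greendlinger's lemma for free products (\cite{LS}, Chapter V, Theorem 9.3) gives the following.

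\medskip
\noindent$(*)$ \emph{If a nontrivial element of $\Phi$ is trivial in $G$, then its normal form contains $80$ cyclically consecutive syllables of a relator or of its inverse.}
\medskip

In particular, $H$ embeds in $G$, and $x^{\pm1},y^{\pm1}$ are four distinct elements outside $H$. For $a\in\mathbb C[G]$ let $a_H$ be the restriction of $a$ to $H$. The map $a\mapsto a_H$ is the compression to $l^2(H)$. It extends to a contraction $C^*_r(G)\to C^*_r(H)\subset C_r^*(G)$.

\begin{Lm}\label{LmFree} For all $a\in\mathbb C[G]$ and $n\geqslant0$ one has
$$\|p_n(a-a_H)p_n\|\leqslant2\|a\|_1|Q_n|^{-1/2}.$$\end{Lm}
\begin{proof} Let $g\in G\setminus H$. We first show that $H$ and $gHg^{-1}$ generate their free product. We may replace $g$ by any element of $HgH$. So let $g$ be represented by a word of least syllable length among the words representing elements of $HgH$. This word neither begins nor ends with an $H$-syllable. It does not contain $51$ consecutive syllables of a relator or of its inverse, since these could be replaced by the other $50$.

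Consider a word $h_1gh_1'g^{-1}\cdots h_igh_i'g^{-1}$ with all $h_j,h_j'\in H\setminus\{e\}$. It is in normal form. If it is trivial in $G$, it contains a subword $v$ of $80$ syllables as in $(*)$. This subword has at most one $H$-syllable. In a relator the two neighbours of the $H$-syllable lie in different free factors, whereas the two neighbours of $h_j$ or $h_j'$ are mutually inverse. So $h_j$ or $h'_j$ can occur only at an end of $v$. Thus $79$ syllables of $v$ lie in a single copy of $g^{\pm1}$, a contradiction.

Consequently $H_n$ and $gH_ng^{-1}$ generate their free product. Its Bass--Serre tree is regular of degree $k=|H_n|$. The norm of the product of the two averaging projections is $1/k$ times the norm of the adjacency operator of this tree. Hence $\|p_ngp_n\|=2\sqrt{k-1}/k\leqslant2|Q_n|^{-1/2}$. It remains to sum over $g\notin H$.\end{proof}

\begin{Lm}\label{LmLoc} Let $n\geqslant0$ and $k_{n+1}\geqslant L+50(L+1)(k_n+100)$. If a product of at most $L$ elements of $Y$ lies in $H$, then it lies in $H_n$.\end{Lm}
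\begin{proof} Let $v\in\Phi$ be such a product, equal in $G$ to $h\in H$. Apply $(*)$ repeatedly to $vh^{-1}$, each time replacing $80$ syllables of a relator by the inverse of the other $21$. The syllable length decreases, so we reach the identity in at most $L+1$ steps.

The sum of the absolute values of the exponents of $y$ is initially at most $L$. A step of level at most $n$ increases it by at most $50(k_n+100)$. A step of higher level requires an exponent of absolute value greater than $k_{n+1}$. So only relators of level at most $n$ are used. The homomorphism $\Phi\to H/H_n$ which kills $x$ and $y$ also kills these relators and $v$. Hence it kills $h$.\end{proof}

\subsection{Gaps for a weighted operator.}
Set
$$M=10p_0+x+x^{-1}+y+y^{-1},\qquad r=\|M\|,\qquad\cQ(f)=((r-M)f,f).$$
The element $M$ is symmetric, has nonnegative coefficients, and satisfies $\|M\|_1=14$. Hence $10\leqslant r\leqslant14$, $r=\max\sigma(M)$ and $0\leqslant\cQ(f)\leqslant28\|f\|^2$.

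We say that $D_n(\beta)$ holds if $\cQ(f)\geqslant\beta\|f\|^2$ for all $f\in\ker p_n$. On $\ker p_0$ one has $(Mf,f)\leqslant4\|f\|^2$, so $D_0(1)$ holds. The next proposition propagates this condition, and the one after it produces a gap. It is essential that their constants do not depend on the orders of the groups $Q_i$.

\begin{Prop}\label{PropDir} Let $n\geqslant1$ and $0<\beta\leqslant1$. There exist $\beta'\in(0,\beta/2]$ and $N'$, depending only on $\beta$ and $k_n$, such that $D_{n-1}(\beta)$ and $|Q_{n-1}|\geqslant N'$ imply $D_n(\beta')$.\end{Prop}
\begin{proof} Let $\epsilon\in(0,1]$, to be chosen below. Put $z=r+\epsilon$ and $J=(z-M)^{-1}$.

\emph{Step 1: a Poincar\'e inequality on $H$.} Since $H$ is amenable, the quasi-regular representation $\rho_{G/H}$ is weakly contained in $\lambda_G$. So the series $\sum_{i\geqslant0}z^{-i-1}\rho_{G/H}(M)^i\delta_H$ converges in $l^2(G/H)$. Lifting its sum to $G$ and normalizing, we get a strictly positive function $h$ with $Mh\leqslant zh$ and $h=1$ on $H$. As $z\leqslant15$, we have $h(sg)\geqslant h(g)/15$ for $s\in\{x^{\pm1},y^{\pm1}\}$. For finitely supported $f$, expanding the squares and using $Mh\leqslant zh$ gives
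\begin{equation}\label{EqGround}\frac12\sum_{g,s}M(s)h(g)h(sg)\Big|\frac{f(sg)}{h(sg)}-\frac{f(g)}{h(g)}\Big|^2\leqslant((z-M)f,f).\end{equation}

The words $u_{n,j}$ have at most $\ell=50(k_n+101)$ letters. For $g\in H$ the word $u_{n,j}$ defines a path from $g$ to $q_{n,j}g$. Along this path $h\geqslant15^{-\ell}$, and $h=1$ at both ends. For each $i$, the $i$-th edges of the paths starting at different $g$ are different directed edges. By the Cauchy--Schwarz inequality and \eqref{EqGround},
$$\sum_{g\in H}|f(q_{n,j}g)-f(g)|^2\leqslant2\ell^215^{2\ell}\,((z-M)f,f).$$
Put $K=4\ell^215^{2\ell}/\gamma$, and let $1_H$ denote the projection onto $l^2(H)$. By \eqref{EqSel} and continuity,
$$\|(1-p_{Q_n})1_Hf\|^2\leqslant K((z-M)f,f)\quad\text{for all }f\in l^2(G).$$
This says that $\|(1-p_{Q_n})1_HJ^{1/2}\|^2\leqslant K$. Equivalently,
\begin{equation}\label{EqJH}\|(1-p_{Q_n})J_H(1-p_{Q_n})\|\leqslant K.\end{equation}

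\emph{Step 2: removing the restriction to $H$.} Let $P=p_{n-1}-p_n=p_{n-1}(1-p_{Q_n})$. Truncating the series $J=\sum z^{-i-1}M^i$, we find $a\in\mathbb C[G]$ with $\|J-a\|\leqslant1$ and with $\|a\|_1$ bounded in terms of $\epsilon$ alone. By \eqref{EqJH} and Lemma \ref{LmFree},
$$\|PJP\|\leqslant K+2+2\|a\|_1|Q_{n-1}|^{-1/2}\leqslant K+3,$$
provided that $|Q_{n-1}|\geqslant N'$, where $N'$ depends only on $\epsilon$. Thus $\|PJ^{1/2}\|^2\leqslant K+3$, that is,
\begin{equation}\label{EqP}\|Pf\|^2\leqslant(K+3)\big(\cQ(f)+\epsilon\|f\|^2\big)\quad\text{for all }f\in l^2(G).\end{equation}

\emph{Step 3.} Let $f\in\ker p_n$. Then $Pf=p_{n-1}f$, so $D_{n-1}(\beta)$ gives
$$\beta\|f-Pf\|^2\leqslant\cQ(f-Pf)\leqslant2\cQ(f)+56\|Pf\|^2.$$
Together with \eqref{EqP}, this yields
$$\|f\|^2\leqslant K'\big(\cQ(f)+\epsilon\|f\|^2\big),\qquad K'=59(K+3)/\beta.$$
The number $K'$ depends only on $\beta$ and $k_n$. Taking $\epsilon=\beta'=1/(2K')$ gives $D_n(\beta')$.\end{proof}

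\begin{Prop}\label{PropGap} Let $0<\alpha<\beta\leqslant1$. There exist $L$ and $N''$, depending only on $\alpha$ and $\beta$, with the following property. Suppose that $D_n(\beta)$ holds, that $|Q_n|\geqslant N''$, and that $k_{n+1}$ satisfies the hypothesis of Lemma \ref{LmLoc}. Then $\sigma(M)\cap(r-\beta,r-\alpha)=\varnothing$.\end{Prop}
\begin{proof} Put $B=r-M$, $p=p_n$ and $\bar p=1-p$. The operator $\bar pB\bar p$ on $\ker p$ has spectrum in $[\beta,28]$. For $0\leqslant t<\beta$ consider the Schur complement
$$Z(t)=pBp-tp-pB\bar p\,(\bar pB\bar p-t)^{-1}\bar pBp,$$
acting on the range of $p$. The operator $B-t$ is invertible if and only if $Z(t)$ is. In particular, $Z(0)$ is not invertible. Moreover, $Z(t)\leqslant Z(0)-tp$. So it suffices to prove that $\|Z(0)\|\leqslant\alpha$, since then $Z(t)$ is invertible for $\alpha<t<\beta$.

Approximate the function $1/s$ on $[\beta,28]$ by a polynomial, with error at most $\alpha/(4\cdot28^2)$. Use this polynomial in place of $(\bar pB\bar p)^{-1}$, and expand $\bar p=1-p$ and $B=r-M$. We find that $Z(0)$ is within $\alpha/4$ of a linear combination of products
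$$(pM^{i_1}p)(pM^{i_2}p)\cdots(pM^{i_j}p),\qquad 0\leqslant i_1,\dots,i_j\leqslant L.$$
Here $L$, the number of factors and the sum of the absolute values of the coefficients are all bounded in terms of $\alpha$ and $\beta$.

For $i\leqslant L$ the element $(M^i)_H$ is supported on $H_n$, by Lemma \ref{LmLoc}. Hence $p(M^i)_Hp=c_ip$ with $0\leqslant c_i\leqslant14^i$. By Lemma \ref{LmFree},
$$\|pM^ip-c_ip\|\leqslant2\cdot14^i|Q_n|^{-1/2}.$$
So for $N''$ large in terms of $\alpha$ and $\beta$, there is a scalar $c$ with $\|Z(0)-cp\|\leqslant\alpha/2$. Since $Z(0)$ is not invertible, $|c|\leqslant\alpha/2$. Therefore $\|Z(0)\|\leqslant\alpha$.\end{proof}

\subsection{Choice of parameters and the Cayley graph.}
\begin{proof}[{\bf Proof of Theorem \ref{ThEx}}] Start with $b_0=1$ and $k_0=0$. Given $b_n$ and $k_n$, make the following choices in order.
\begin{itemize}
\item[$1)$] Put $a_n=\min\{b_n/2,\ \omega(b_n/14)\}$. Take $L$ and $N''$ from Proposition \ref{PropGap} for the pair $a_n,b_n$.
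\item[$2)$] Choose $k_{n+1}$ as in Lemma \ref{LmLoc} for this $L$.
\item[$3)$] Take $b_{n+1}=\beta'$ and $N'$ from Proposition \ref{PropDir}, applied to $\beta=b_n$ and $k_{n+1}$.
\item[$4)$] Choose $Q_n$ of order at least $\max\{N',N''\}$.
\end{itemize}
Consider the resulting group $G$. Proposition \ref{PropDir} gives $D_n(b_n)$ for all $n$, by induction. Proposition \ref{PropGap} then shows that $\sigma(M)$ misses all the intervals $(r-b_n,r-a_n)$. Also $b_n\to0$.

It remains to remove the weights. Recall that $|Q_0|=10N$, and let $\Lambda$ be a group of order $N$. The set
$$S=\big((Q_0\setminus\{e\})\times\{e\}\big)\cup\big(\{x^{\pm1},y^{\pm1}\}\times\Lambda\big)$$
is symmetric, has $14N-1$ elements, and generates $G\times\Lambda$. The adjacency operator of its Cayley graph is
$$10Np_0-1+N(x+x^{-1}+y+y^{-1})p_\Lambda.$$
It equals $NM-1$ on the range of $p_\Lambda$ and $10Np_0-1$ on the kernel of $p_\Lambda$. Hence the spectrum of the Markov operator is the image of $\sigma(M)\cup\{0,10\}$ under the map
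$$s\mapsto\frac{Ns-1}{14N-1}.$$
This map has slope between $\frac1{14}$ and $\frac1{13}$, and it sends $r$ to the spectral radius of the walk. The points $0$ and $10$ lie in at most finitely many of the intervals $(r-b_n,r-a_n)$. After discarding those $n$, the numbers $\beta_n=b_n/14$ and $\alpha_n=a_n/13$ have the required properties.

By Lemma \ref{LmTop} the spectral radius is not isolated in the spectrum. So the intervals we have found lie in infinitely many different gaps, and these gaps accumulate at the spectral radius.\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BG} L. Bartholdi, R. Grigorchuk, \emph{On the spectrum of Hecke type operators related to some fractal groups}, Proc. Steklov Inst. Math. 231 (2000).
\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's Property $(T)$}, Cambridge University Press, 2008.
\bibitem{BGPW} A. Bendikov, A. Grigor'yan, Ch. Pittet, W. Woess, \emph{Isotropic Markov semigroups on ultra-metric spaces}, Russian Math. Surveys 69 (2014).
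\bibitem{Car} D. Cartwright, \emph{Some examples of random walks on free products of discrete groups}, Ann. Mat. Pura Appl. 151 (1988).
\bibitem{CW} A. Connes, B. Weiss, \emph{Property $T$ and asymptotically invariant sequences}, Israel J. Math. 37 (1980).
\bibitem{DG} A. Dudko, R. Grigorchuk, \emph{On spectra of Koopman, groupoid and quasi-regular representations}, arXiv:1510.00897.
\bibitem{EO} A. Erschler, N. Ozawa, \emph{Finite-dimensional representations constructed from random walks}, arXiv:1609.08585.
\bibitem{GNP} R. Grigorchuk, T. Nagnibeda, A. P\'erez, \emph{On spectra and spectral measures of Schreier and Cayley graphs}, arXiv:2007.03309.
\bibitem{GS} R. Grigorchuk, B. Simanek, \emph{Spectra of Cayley graphs of the lamplighter group and random Schr\"odinger operators}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{HY} B. Hua, A. Yadin, \emph{Universal inequalities for Dirichlet eigenvalues on discrete groups}, arXiv:2007.13157.
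\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{Kes} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959).
\bibitem{Kob} S. Kobayashi, \emph{An upper bound for higher order eigenvalues of symmetric graphs}, arXiv:2006.07632.
\bibitem{LP} J. Lee, Y. Peres, \emph{Harmonic maps on amenable graphs and a diffusive lower bound for random walks}, Ann. Probab. 41 (2013).
\bibitem{Lub} A. Lubotzky, \emph{Discrete Groups, Expanding Graphs and Invariant Measures}, Birkh\"auser, 1994.
\bibitem{LS} R. Lyndon, P. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.
\bibitem{Oz} N. Ozawa, \emph{A functional analysis proof of Gromov's polynomial growth theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\end{thebibliography}
\end{document}
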